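\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Non-planar monotone and stable solutions\\ to the fourth-order Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonheure and Hamel formulated De Giorgi's conjecture for the equation $\Delta^2u-\beta\Delta u=u-u^3$ in $\R^N$, $\beta\ge\sqrt8$, and predicted that it fails for $N\ge9$. We prove this prediction for every $\beta\ge\sqrt8$, by constructing bounded monotone solutions that are not one-dimensional. We also show that the stable version of the conjecture fails already in the plane for every $0\le\beta<\sqrt8$, whereas for $\beta\ge\sqrt8$ stable planar solutions with values in $[-1,1]$ are one-dimensional.
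\end{abstract}

\tableofcontents

\section{Introduction}

The fourth-order Allen-Cahn, or extended Fisher-Kolmogorov, equation was proposed in \cite{DS} as a model for bistable media. The goal of this paper is to construct entire solutions that are monotone, or stable, without being one-dimensional, and to compare them with what is known at second order.

For the Allen-Cahn equation $-\Delta u=u-u^3$, De Giorgi conjectured that bounded solutions in $\R^N$ with $\partial_{x_N}u>0$ depend on one variable if $N\le8$. This was proved in \cite{GG} for $N=2$, in \cite{AC} for $N=3$, and in \cite{Sa} for $N\le 8$ when $u\to\pm1$ as $x_N\to\pm\infty$. Recent preprints classify the stable solutions in $\R^3$, see \cite{CF}, \cite{LL}, and in $\R^7$, see \cite{OA}; the latter result gives the whole conjecture. Counterexamples for $N\ge9$ were found in \cite{dPKW}, starting from the minimal graph of \cite{BDG}. A second construction combines \cite{JM}, \cite{PW} and \cite{LWW}; see \cite{Lu} for anisotropic equations.

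\medskip

We consider here, with $W(u)=\frac14(1-u^2)^2$ and $\beta\ge0$, the equation
\begin{equation}\label{eq}
F(u):=\Delta^2u-\beta\Delta u+W'(u)=0\qquad\text{in }\R^N.
\end{equation}
Its one-dimensional fronts are monotone for $\beta\ge\sqrt8$. For $\beta<\sqrt8$ they have oscillating tails and form bound states, see \cite{PT}, \cite{KV}. Much less is known when $N\geq2$. For $\beta\ge\sqrt8$, Bonheure and Hamel \cite{BH} proved Gibbons' conjecture for solutions with $\|u\|_\infty<\sqrt5$, and a saddle solution was found in \cite{BFS}. Conjecture 1.2 of \cite{BH} states that, for $\beta\ge\sqrt8$, the level sets of a bounded solution with $\partial_{x_N}u>0$ are hyperplanes, at least if $N\le8$. The authors add that they expect this to hold \emph{only} for $N\le8$. To our knowledge no counterexample was known, for any $\beta$ or $N$. Our main result is the following.

\begin{theorem}\label{t:nine}
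For every $\beta\ge\sqrt8$ and every $N\ge9$ there is a smooth solution $u:\R^N\to(-1,1)$ of \eqref{eq} such that $\partial_{x_N}u>0$ everywhere and the level sets of $u$ are not all hyperplanes.
\end{theorem}

For $\beta<\sqrt8$ there are no monotone fronts, and the natural replacement for monotonicity is \emph{stability}:
$$
\int(\Delta\varphi)^2+\beta|\nabla\varphi|^2+W''(u)\varphi^2\ge0\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
$$
Non-planar fronts in this range were asked for in \cite{BH}. Our concern is whether they can be stable. For scalar equations $-\Delta u=f(u)$ in the plane this never happens.

\begin{theorem}\label{t:stable}
(i) If $\beta\ge\sqrt8$, every stable solution $u:\R^2\to[-1,1]$ of \eqref{eq} is one-dimensional.

(ii) If $0\le\beta<\sqrt8$, there is a bounded stable solution in $\R^2$ that is not one-dimensional. It satisfies $u(x,y)\to\pm1$ as $y\to\pm\infty$, uniformly in $x$.
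\end{theorem}

Our starting point is the work \cite{MMR} of Malchiodi, Mandel and Rizzi on the Cahn-Hilliard equation. They place a transition layer along a dilated curve and expand the fourth-order operator in Fermi coordinates. The errors orthogonal to the translation mode are removed one order after another, until only a geometric equation for the interface is left. In this way they obtain periodic solutions that are odd under a glide reflection.

For Theorem \ref{t:nine} we run this scheme along the Simons cone, up to an error $O(|x|^{-6})$. This is smaller than the mean curvature, of size $|x|^{-9/2}$, of an explicit nearby hypersurface, and so we get a family of supersolutions. We then interpolate between a planar front and the cone. The idea of such an interpolation is due to Jerison and Monneau \cite{JM}. Here it is carried out by a fixed point argument, which needs neither a minimizer in $\R^8$ nor a minimal graph.

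For Theorem \ref{t:stable}~(ii) we construct solutions with the glide symmetry of \cite{MMR} and let the period go to infinity. They consist of two thick stacks of layers, and of one more layer that detaches from one stack and binds to the other. The limit resembles the double layered solutions of \cite{ABG} and, at fourth order, of \cite{Sm}. Those are solutions of systems having several minimizing fronts.

\begin{remark}
The conjecture of \cite{BH} makes no assumption on the limits of $u$ as $x_N\to\pm\infty$, and we do not determine these limits in Theorem \ref{t:nine}. We verify the conjecture for $N=2$ in Remark \ref{r:two}, but we do not treat $3\le N\le8$.
\end{remark}

The paper is organized as follows. Section \ref{s:1d} collects properties of planar fronts. In Section \ref{s:app} we build the approximate solutions, and in Section \ref{s:nine} we prove Theorem \ref{t:nine}. Section \ref{s:red} contains the reduction leading to Theorem \ref{t:stable}. Its technical steps are proved in Section \ref{s:tech} and in the appendix.

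\section{Planar fronts}\label{s:1d}

We write points as $(x,y)\in\R^{N-1}\times\R$. Setting $\mathcal P=\Delta^2-\beta\Delta+2$, equation \eqref{eq} reads $\mathcal Pu=3u-u^3$. We denote by $K$ the exponentially decaying fundamental solution of $\mathcal P$, in any dimension, so that $\int K=\frac12$ and $\nabla K\in L^1$. By interior estimates, bounded solutions of \eqref{eq} have bounded derivatives of all orders. For the front $q$ chosen below we let
$$
L_\star=\partial_t^4-\beta\partial_t^2+W''(q(t)).
$$
Its essential spectrum is $[2,\infty)$.

\subsection{The case $\beta\ge\sqrt8$}

As in \cite{BH}, we factor the operator: $\mathcal P=(\mu_1^2-\Delta)(\mu_2^2-\Delta)$ with $0<\mu_1\le\mu_2$. Hence $K>0$. Let $g(u)=3u-u^3$ for $|u|\le1$, let $g(u)=2\sign u$ otherwise, and put
$$
Tu=K*g(u).
$$
The fixed points of $T$ are the solutions of \eqref{eq} with $|u|\le1$. The map $T$ preserves order. Moreover, for continuous functions,
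\begin{equation}\label{strong}
u\le v,\quad g(u)\not\equiv g(v)\qquad\Longrightarrow\qquad Tu<Tv\ \text{ everywhere}.
\end{equation}
For $N=1$ there is, up to translations, exactly one solution with limits $\pm1$ at $\pm\infty$, and it is increasing (see \cite{PT}, \cite{vdB} and Section 2 of \cite{BH}). We call $q$ the odd one. Let $\mathcal S$ be the class of smooth functions that are $O(e^{-\gamma|t|})$ for every $\gamma<\mu_1$, together with all their derivatives. By the stable manifold theorem $q'$ and $1-q^2$ belong to $\mathcal S$.

\begin{lemma}\label{l:kink}
One has $q'\ge ce^{-\mu_1|t|}$ and $p:=\beta q'-2q'''>0$. For every odd $f\in\mathcal S$ the equation $L_\star w=f$ has an odd solution $w\in\mathcal S$.
\end{lemma}

\begin{proof}
The first bound follows from $q'=K*(g'(q)q')$ and $K\ge ce^{-\mu_1|t|}$. Since $\beta=\mu_1^2+\mu_2^2$,
$$
p=\big[(\mu_1^2-\partial_t^2)^{-1}+(\mu_2^2-\partial_t^2)^{-1}\big](g'(q)q')>0.
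$$
If $\varphi\in H^4$ and $L_\star\varphi=0$, then $|\varphi|\le K*(g'(q)|\varphi|)$. Both sides have the same integral against $g'(q)q'$. So equality holds and $\varphi$ does not change sign. Thus $L_\star$ is invertible on odd functions. The decay of $w$ follows from $w=K*(f+3(1-q^2)w)$.
\end{proof}

\subsection{The case $0\le\beta<\sqrt8$}

Let $\mu=a+ib$, with $a,b>0$, solve $\mu^4-\beta\mu^2+2=0$, and set
$$
J(v)=\int_\R\frac12(v'')^2+\frac\beta2(v')^2+W(v),\qquad (\varphi,\psi)=\int_\R2\varphi'\psi'+\beta\varphi\psi .
$$
The next result is proved in the appendix. The existence part is classical, see \cite{PT}.

\begin{proposition}\label{p:kink}
For $N=1$, \eqref{eq} has an odd solution $q$, positive on $(0,\infty)$ and with $q'(0)>0$, such that
\begin{equation}\label{tail}
q(t)=1+\re(\kappa e^{-\mu t})+O(e^{-2at})\quad\text{as }t\to+\infty,\qquad\kappa\ne0,
\end{equation}
and this expansion can be differentiated. The number $\kappa_1=\int_\R3(1-q^2)q'e^{\pm\mu t}dt$ is not zero. Moreover $L_\star\ge0$ and $\ker L_\star=\R q'$.
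\end{proposition}

Since $c_\star:=(q',q')>0$, it follows that for some $c,C>0$
\begin{equation}\label{gap}
\int_\R(\varphi'')^2+\beta(\varphi')^2+W''(q)\varphi^2\ge c\|\varphi\|_{H^2}^2-C(\varphi,q')^2\qquad\text{for all }\varphi\in H^2(\R).
\end{equation}

\section{Approximate solutions}\label{s:app}

In this section and the next $\beta\ge\sqrt8$. We write $x=(x',x'')\in\R^4\times\R^4$, $\rho=|x|$ and $Sx=(x'',x')$. The signed distance from the Simons cone is $t_0=(|x'|-|x''|)/\sqrt2$. It satisfies
\begin{equation}\label{cone}
\Delta t_0=-\frac{6t_0}{\rho^2-2t_0^2},\qquad\nabla t_0\cdot\nabla\rho=\frac{t_0}\rho .
\end{equation}

\subsection{Fermi coordinates near a mean convex hypersurface}

Modifying the sub-calibration of \cite{DP}, we set
$$
\psi=(|x''|^2-|x'|^2)\rho^{3/2},\qquad\Gamma=\{\psi=1\}.
$$
This is a smooth hypersurface contained in $\{\rho\ge1,\ t_0<0\}$. If $|x'|=\rho\sin\vartheta$, then $\psi=\rho^{7/2}\cos2\vartheta$. The unit normal $\nu=\nabla\psi/|\nabla\psi|$ has polar components $A^{-1}(\frac72\cos2\vartheta,-2\sin2\vartheta)$, where $A^2=\frac{49}4\cos^22\vartheta+4\sin^22\vartheta$. The volume element is proportional to $\rho^7\sin^32\vartheta$, and therefore
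\begin{equation}\label{mean}
\operatorname{div}\nu=\frac{\cos2\vartheta}{\rho A^3}\Big(\frac{833}8\cos^22\vartheta+\sin^22\vartheta\Big)\ge c\rho^{-9/2}\qquad\text{on }\Gamma .
\end{equation}

For $0<\eps\le1$ let $t=t_\eps(x)$ be the signed distance from $\eps^{-1}\Gamma$, positive at the origin. Since $\{t<0\}\subset\{t_0<0\}$, we have $t\ge t_0$. We measure the failure of \eqref{cone} by
$$
H=-\Delta t-\frac{6t}{\rho^2-2t^2},\qquad B=\nabla t\cdot\nabla\rho-\frac t\rho ,
$$
and we introduce the weight $\omega=\eps(1+\eps^2\rho^2)^{-9/4}$.

\begin{lemma}\label{l:fermi}
There is $\theta\in(0,\frac14)$ such that $t$ is smooth in $\Omega_\eps=\{|t|<2\theta\rho\}\subset\{\rho>\frac1{2\eps}\}$, and in this set
$$
H\ge c\,\omega,\qquad|\nabla^jH|\le C_j\,\omega\rho^{-j},\qquad|\nabla^jB|\le C_j\,\omega\rho^{1-j}\qquad(j\ge0).
$$
All constants are independent of $\eps$.
\end{lemma}

\begin{proof}
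By scaling we may take $\eps=1$. With $\sigma=(|x'|+|x''|)/\sqrt2$, the equation of $\Gamma$ is $-2t_0\sigma(\sigma^2+t_0^2)^{3/4}=1$. Hence, in a fixed annulus and for $R$ large, $R^{-1}\Gamma$ is a normal graph over the cone whose $C^j$ norms are $O(R^{-7/2})$. It follows that $t$ is smooth in $\Omega_1$ for small $\theta$, and that $|\nabla^j(t-t_0)|\le C_j\rho^{-5/2-j}$ there for large $\rho$. By \eqref{cone} this gives the upper bounds for large $\rho$. For bounded $\rho$ they hold by compactness. On $\Gamma$ we have $H=\operatorname{div}\nu$. So the lower bound follows from \eqref{mean} and the estimate on $\nabla H$, after decreasing $\theta$.
\end{proof}

\subsection{The Laplacian and the expansion along the cone}

For a function $\Phi(t,\rho)$ the chain rule gives, in $\Omega_\eps$,
\begin{equation}\label{lapl}
\Delta\Phi=\D\Phi-H\,\partial_t\Phi+2B\,\partial_{t\rho}\Phi,\qquad
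\D=\partial_t^2+\partial_\rho^2+\frac7\rho\partial_\rho+\frac{2t}\rho\partial_{t\rho}-\frac{6t}{\rho^2-2t^2}\partial_t .
\end{equation}
The operator $\D$ does not depend on $\eps$, and it preserves oddness in $t$.

\begin{lemma}\label{l:phi}
There is a smooth function $\Phi(t,\rho)$ on $\R\times(0,\infty)$, odd in $t$ and equal to $\sign t$ for $|t|\ge\theta\rho$, such that for $\rho\ge1$
\begin{gather}
\partial_t^i\partial_\rho^j\big(\Phi-q(t)\big)=O(\rho^{-2-j}),\qquad\D^2\Phi-\beta\D\Phi+W'(\Phi)=O(\rho^{-6}),\label{err}\\
\Phi(t_1,\rho)\le\Phi(t_2,\rho)+C\rho^{-6}\qquad\text{whenever }t_1\le t_2.\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
For $|t|\le\rho/2$ we have the expansion in even powers of $1/\rho$
$$
\D\big(\rho^{-2j}w(t)\big)=\rho^{-2j}\Big[w''+\rho^{-2}\big(4j(j-3)w-(4j+6)tw'\big)-12\rho^{-4}t^3w'-\dots\Big].
$$
Let $\Phi_0=q+\rho^{-2}w_1+\rho^{-4}w_2$, with $w_1,w_2\in\mathcal S$ odd. Then, uniformly for $|t|\le\rho/2$,
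$$
\D^2\Phi_0-\beta\D\Phi_0+W'(\Phi_0)=\rho^{-2}(L_\star w_1-f_1)+\rho^{-4}(L_\star w_2-f_2)+O(\rho^{-6}).
$$
Here $f_1=6(tq')''+6tq'''-6\beta tq'$. The function $f_2$ consists of $-3qw_1^2$ and of derivatives of $q'$ and $w_1$ with polynomial coefficients. Both are odd and belong to $\mathcal S$. By Lemma \ref{l:kink} we can choose $w_1$, and then $w_2$, so that the two brackets vanish.

Let $\zeta$ be an even cut-off function supported in $[-\theta,\theta]$ and equal to $1$ on $[-\theta/2,\theta/2]$, and set
$$
\Phi=\zeta(t/\rho)\Phi_0+(1-\zeta(t/\rho))\sign t .
$$
The new errors are exponentially small in $\rho$, so \eqref{err} holds. By Lemma \ref{l:kink} and Young's inequality,
$$
\partial_t\Phi_0\ge ce^{-\mu_1|t|}-C\rho^{-2}e^{-\frac57\mu_1|t|}\ge-C'\rho^{-7}.
$$
Hence $\partial_t\Phi\ge-C\rho^{-7}$. Since $\partial_t\Phi=0$ for $|t|\ge\theta\rho$, integration gives \eqref{mono}.
\end{proof}

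\subsection{Construction of the supersolutions}

For $\rho\ge1$ let $\phi(x)$ be the truncation of $\Phi(t_0(x),\rho)$ to the interval $[-1,1]$. This function is Lipschitz and $O(4)\times O(4)$-invariant, and $\phi(Sx)=-\phi(x)$. For $\delta>0$ define
$$
v_\eps(x)=\Phi(t_\eps(x),\rho)+\delta\omega .
$$
It is smooth on $\R^8$ with bounded derivatives, it depends continuously on $\eps$, and
\begin{equation}\label{big}
v_\eps=1+\delta\omega>1\qquad\text{for }\rho\le\tfrac1{2\eps}.
\end{equation}

\begin{proposition}\label{p:super}
There are $\delta,\eps_0>0$ such that, for all $0<\eps\le\eps_0$, one has $v_\eps>Tv_\eps$ in $\R^8$ and $v_\eps>\phi$ in $\{\rho\ge1\}$.
\end{proposition}

\begin{proof}
For $\rho\ge\frac1{2\eps}$ we have $\rho^{-6}\le C\eps^5\omega$. In $\Omega_\eps$, Lemma \ref{l:fermi}, \eqref{lapl} and \eqref{err} give
$$
\Delta\Phi=\D\Phi-Hq'(t)+O(\omega\rho^{-2}),
$$
and the derivatives of the remainder obey the same bound. In the same way $\Delta(\D\Phi)=\D^2\Phi-Hq'''+O(\omega\rho^{-2})$, while $\Delta(Hq')=Hq'''+O(\omega/\rho)$. Therefore
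$$
F(\Phi)=Hp(t)+O(\eps\omega)\qquad\text{in }\Omega_\eps .
$$
Since $\omega\le\eps$ and $|\nabla^j\omega|\le C\eps^j\omega$, for $\delta\le1$ we obtain
$$
F(v_\eps)\ge\omega\big(c\,p(t)+\delta W''(q(t))-C\eps\big)\ \text{ in }\Omega_\eps,\qquad F(v_\eps)\ge\omega(2\delta-C\eps)\ \text{ elsewhere}.
$$
As $p>0$ and $W''(q)\to2$ at infinity, we can fix $\delta$ so that $\inf_\R(c\,p+\delta W''(q))>0$. Then $F(v_\eps)\ge c'\omega$ for small $\eps$.

By \eqref{mono} we have $|\Phi|\le1+C\rho^{-6}$, and so $|v_\eps|\le1+C\omega$ in $\R^8$. Thus
$$
\mathcal Pv_\eps-g(v_\eps)=F(v_\eps)+O(\omega^2)>0,
$$
and convolution with $K$ gives the first claim. For $\rho\le\frac1{2\eps}$ the second claim follows from \eqref{big}. For larger $\rho$, \eqref{mono} and $t\ge t_0$ give
$$
v_\eps\ge\max\{\Phi(t_0,\rho),-1\}+(\delta-C\eps^5)\omega>\phi.\qedhere
$$
\end{proof}

We fix a point $x_*\in\R^8$ with $v_{\eps_0}(x_*)<0$. Any sufficiently distant point of $\{x'=0\}$ will do.

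\section{Monotone solutions in dimension nine}\label{s:nine}

\subsection{An auxiliary problem in a cylinder}

Let $X$ be the set of continuous functions $u:\R^8\times\R\to[-1,1]$ that are nondecreasing in $y$, are $O(4)\times O(4)$-invariant in $x$, and satisfy $u(Sx,-y)=-u(x,y)$. It is convex, closed under locally uniform convergence, and invariant under $T$. For $R\geq1$ let $\chi:\R^8\to[0,1]$ be smooth and radial, equal to $1$ on $B_R$ and to $0$ outside $B_{R+1}$. For $\tau\in[0,1]$ consider
\begin{equation}\label{aux}
u=T_{R,\tau}u:=\chi(x)\,Tu+(1-\chi(x))\big((1-\tau)q(y)+\tau\phi(x)\big).
\end{equation}

\begin{lemma}\label{l:ends}
Let $u\in X$ solve \eqref{aux}. If $\tau=1$, then $u(x_*,y)<0$ for all $y$. If $\tau=0$, then $u=q(y)$.
\end{lemma}

\begin{proof}
Let $\bar u(x)=\lim_{y\to+\infty}u(x,y)$.

\emph{Step (i): $\tau=1$.} By dominated convergence $\bar u=\chi T\bar u+(1-\chi)\phi$ in $\R^8$. In particular $\bar u$ is continuous. The set of $\eps\in(0,\eps_0]$ for which $\bar u<v_\eps$ on $\overline B_{R+1}$ is open, and it is not empty by \eqref{big}. It is also closed. Indeed, if $\bar u\le v_\eps$ on that ball, then the same holds in $\R^8$, and Proposition \ref{p:super} gives
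$$
\bar u\le\chi Tv_\eps+(1-\chi)\phi<v_\eps .
$$
Hence $u\le\bar u<v_{\eps_0}$ everywhere, which proves the first claim.

\emph{Step (ii): if $\tau=0$ then $\bar u\equiv1$.} Now $\bar u=\chi T\bar u+1-\chi$, so $\bar u>-1$ by \eqref{strong}. The set of $h\in\R$ for which $\bar u>q(x_1-h)$ on $\overline B_{R+1}$ is open and contains all large $h$. It is closed by \eqref{strong}. Letting $h\to-\infty$ we get $\bar u\equiv1$.

\emph{Step (iii): sliding in $y$.} By Step (ii) and Dini's theorem the set
$$
\Sigma=\{(x,y):\ |x|\le R+1,\ u(x,y)\le\tfrac45,\ q(y)\ge-\tfrac45\}
$$
is compact. Let $q_h=q(y-h)$ with $h\ge0$, and suppose that $u\ge q_h$ on $\Sigma$. At a point where $u<q_h$, the two values are then both above $\frac45$ or both below $-\frac45$. In those ranges $g'\le\frac{27}{25}$. Thus
$$
q_h-u\le\chi(Tq_h-Tu)\le\tfrac{27}{50}\sup(q_h-u)_+ ,
$$
and so $u\ge q_h$ everywhere.

Since $u>-1$, there is a smallest $h\ge0$ such that $u\ge q_h$ on $\Sigma$. If $h>0$, then $q>q_h$, and \eqref{strong} and \eqref{aux} give $u>q_h$ everywhere. This contradicts the minimality of $h$. Hence $u\ge q(y)$, and the odd symmetry in the definition of $X$ gives the opposite inequality.
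\end{proof}

\subsection{Proof of Theorem \ref{t:nine}}

It suffices to treat $N=9$, since one can add dummy variables. Fix $\alpha\in(0,q(1))$ and, for $u\in X$, set
$$
\Lambda(u)=\min\{u(x_*,1),-u(x_*,-1)\},\qquad\tau(u)=\min\{1,R(\Lambda(u)-\alpha)_+\}.
$$
The map $u\mapsto T_{R,\tau(u)}u$ is continuous for locally uniform convergence, and it sends $X$ into an equi-Lipschitz subset of $X$. By the Schauder-Tychonoff theorem it has a fixed point $u_R$.

If $\tau(u_R)=0$, then $\Lambda(u_R)\le\alpha$, whereas Lemma \ref{l:ends} gives $\Lambda(u_R)=q(1)$. If $\tau(u_R)=1$, then $\Lambda(u_R)>\alpha$, whereas the lemma gives $\Lambda(u_R)<0$. Therefore
$$
\alpha<\Lambda(u_R)<\alpha+1/R .
$$
On $B_R\times\R$ we have $u_R=Tu_R$, so the Lipschitz constant there does not depend on $R$. Along a sequence $R\to\infty$ we obtain a limit $u\in X$ with $u=Tu$ and $\Lambda(u)=\alpha$. It is a smooth solution of \eqref{eq}.

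Since $u(x_*,1)>0>u(x_*,-1)$, we have $|u|<1$ by \eqref{strong}, and $\partial_yu=K*(g'(u)\partial_yu)>0$. Suppose that all level sets of $u$ were hyperplanes. By the $O(4)\times O(4)$-invariance they would be horizontal. So $u$ would be an odd increasing function of $y$, whose limits are zeros of $W'$. By uniqueness of the front $u=q(y)$, which contradicts $\Lambda(u)<q(1)$.\qed

\section{The Lyapunov-Schmidt reduction}\label{s:red}

From now on $0\le\beta<\sqrt8$, except in the proof of Theorem \ref{t:stable}~(i) and in Remark \ref{r:two}. For $n=2k+1$ and $\xi_1<\dots<\xi_n$ set
$$
U_\xi(y)=\sum_{j=1}^n(-1)^{j+1}q(y-\xi_j),\qquad Z_j=\partial_{\xi_j}U_\xi .
$$
Let $v^*(y)=-v(-y)$ and $\xi_j^*=-\xi_{n+1-j}$, so that $(U_\xi)^*=U_{\xi^*}$. The distances between the layers will be $\xi_{j+1}-\xi_j=D+f_j$, with $f_j$ bounded. Here $D\to\infty$ along the sequence for which
\begin{equation}\label{D}
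\kappa\kappa_1e^{-\mu D}=i\,c_\star\eps^2\qquad\text{with }\eps>0 .
\end{equation}
This defines $\eps$ for the rest of the paper.

\subsection{The reduced problem}

We shall see that neighbouring layers interact through a potential $V$ with $V'(f)=-e^{-af}\sin bf$. Its local minima are the odd multiples of $\lambda=\pi/b$, and they are nondegenerate. For an integer $l$ we write
$$
f_k=z+s,\qquad f_{k+1}=z-s,\qquad f_j=-(2l+1)\lambda+\gamma_j\quad(j\ne k,k+1).
$$
Up to a constant, $\sum_jV(f_j)$ equals
$$
\V(\xi)=\Psi(s,z)+e^{2al\lambda}\sum_{j\ne k,k+1}\big(V(\gamma_j-\lambda)-V(-\lambda)\big),
$$
where $\Psi(s,z)=V(z+s)+V(z-s)-V(\lambda)-V(-\lambda)$. The points $(\pm\lambda,0)$ are strict local minima of $\Psi$, and $\partial_s\Psi(s,0)=-2\cosh(as)\sin bs$. So we can fix $r\in(0,\lambda)$ such that $\Psi>0$ on $\{|s|\le\lambda+r,\ |z|\le r\}$ except at $(\pm\lambda,0)$. Define
$$
\K=\{\xi:\ |s|\le\lambda+r,\ |z|\le r,\ |\gamma_j|\le r\},\qquad\ell=\int_{-\lambda}^\lambda\sqrt{2\Psi(s,0)}\,ds .
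$$
The map $\xi\mapsto\xi^*$ preserves $\K$ and $\V$, and it changes the sign of $s$. The next lemma, in which $D$ plays no role, says that thick and stiff stacks stay in place while the middle layer crosses.

\begin{lemma}\label{l:path}
There are $k$, $l$ and $\eta>0$ such that $\V>2\eta$ on $\K\cap\{s=0\}$ and the following holds. An absolutely continuous path $\xi:[0,1]\to\K$ with
$$
\V(\xi(0))\le\eta,\qquad\xi(1)=\xi(0)^*,\qquad\int_0^1\sqrt{2(\V(\xi)-\eta)_+}\,|\xi'|\le\ell+\eta
$$
does not meet $\partial\K$.
\end{lemma}

\begin{proof}
Take $\eta=1/k$, and take $l$ so large that $\V\ge1+k^4(\ell+2)^2$ at the points of $\K$ where some $|\gamma_j|\ge k^{-2}$. Then $|\gamma_j|\le2k^{-2}$ along the path. We show that every large $k$ works.

Let $\xi_-$ and $\xi_+$ be the averages of the first $k$ and of the last $k$ coordinates. For a suitable constant, the functions
$$
\tilde s=\xi_{k+1}-\tfrac12(\xi_-+\xi_+),\qquad\tilde z=\tfrac12(\xi_+-\xi_-)-\text{const}
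$$
differ from $s$ and $z$ by $O(1/k)$ along the path. They satisfy
$$
|\tilde s'|\le(1+\tfrac1{2k})^{1/2}|\xi'|,\qquad|\tilde z'|\le(2k)^{-1/2}|\xi'|.
$$
As $k\to\infty$, the values of $(s,z)$ at the two ends approach $(\lambda,0)$ and $(-\lambda,0)$, in some order. For fixed $h>0$, $\Psi$ has a positive lower bound where $|z|\ge h$. Reaching $|z|=2h$ would thus contribute at least $c(h)\sqrt k$ to the integral. Hence $\sup|z|\to0$, uniformly over the paths considered.

For large $k$ the path can therefore meet $\partial\K$ only where $|s|=\lambda+r$. In that case the integral is at least
$$
(1-o(1))\int_0^1\sqrt{2(\Psi(\tilde s,0)-o(1))_+}\,|\tilde s'|\ge\int_{-\lambda}^{\lambda+r}\sqrt{2\Psi(s,0)}\,ds-o(1),
$$
which exceeds $\ell+\eta$.
\end{proof}

We fix these $k$, $l$ and $\eta$. From now on $o(1)$ refers to $D\to\infty$.

\subsection{The auxiliary estimate}

For $r_0>0$ let $\mathcal O$ be the set of $v\in q+H^1(\R)$ such that $\|v-U_{\bar\xi}\|_{H^1}<r_0$ for some $\bar\xi\in\K$, and let
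$$
\mathcal N=\{U_\xi+w:\ \xi\in\K,\ w\in H^2(\R),\ \|w\|_{H^1}\le r_0/2,\ (w,Z_j)=0\text{ for all }j\}.
$$
The following result is proved in Section \ref{s:tech}.

\begin{proposition}\label{p:red}
There are $r_0,c,C>0$ such that, for $D$ large, there is a $C^1$ map $v\mapsto\xi(v)$ on $\mathcal O$ with $\xi(v^*)=\xi(v)^*$ and the following properties, where $w=v-U_{\xi(v)}$.
\begin{itemize}
\item[(i)] $(w,Z_j)=0$ for all $j$, and $|\xi(v)-\bar\xi|+\|w\|_{H^1}\le C\|v-U_{\bar\xi}\|_{H^1}$. On $\mathcal N$, the pair $(\xi(v),w)$ is the one in the definition of $\mathcal N$.
\item[(ii)] $c_\star|d\xi(v)\varphi|^2\le(1+C\|w\|_{H^1}+o(1))\,(\varphi,\varphi)$ for all $\varphi\in H^1(\R)$.
\item[(iii)] Uniformly for $\xi\in\K$, $\|F(U_\xi)\|_{L^2}=o(\eps)$ and $J(U_\xi)=J_*+c_\star\eps^2(\V(\xi)+o(1))$, where $J_*$ depends only on $D$.
\item[(iv)] Uniformly for $v\in\mathcal N$, $J(v)\ge J(U_{\xi(v)})+c\|w\|_{H^2}^2-o(\eps^2)$.
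\end{itemize}
\end{proposition}

Modulo translations $\K$ is compact, so by the direct method $J$ attains its minimum $J_D>0$ on $\mathcal N$. By (iii) and (iv) we have $J_D=J_*+o(\eps^2)$, and on $\mathcal N$
\begin{equation}\label{low}
J(v)-J_D\ge c_\star\eps^2(\V(\xi)-\eta/2)_+,\qquad J(v)-J_D\ge c\|w\|_{H^2}^2-o(\eps^2).
\end{equation}
For the same reason a minimizer $v^+=U_{\xi^+}+w^+$ has $\V(\xi^+)=o(1)$ and $\|w^+\|_{H^2}=o(\eps)$. After a reflection and a translation we may assume that $s(\xi^+)>0$ and $\xi_k^++\xi_{k+2}^+=0$. Then $v^-=(v^+)^*=U_{\xi^-}+w^-$ is a second minimizer, and $\xi^+-\xi^-=2\lambda e_{k+1}+o(1)$.

\subsection{Periodic solutions}

Let $X_L$ be the set of functions $u$ such that $u-q(y)\in H^2(I\times\R)$ for every bounded interval $I$, and
$$
u(x,\cdot)\in\mathcal N\ \text{ for a.e. }x,\qquad u(x+L,y)=-u(x,-y).
$$
For such $u$ the map $x\mapsto u(x,\cdot)-q$ is locally of class $H^1$ with values in $H^1(\R)$. So $\xi(x)=\xi(u(x,\cdot))$ is absolutely continuous, and $\xi(x+L)=\xi(x)^*$. Equation \eqref{eq} is the Euler-Lagrange equation of
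$$
\mathcal E_L(u)=\int_0^L\Big[\frac12\|u_{xx}\|_{L^2(\R)}^2+\frac12(u_x,u_x)+J(u(x,\cdot))-J_D\Big]dx .
$$
The integrand is nonnegative and $L$-periodic.

\begin{proposition}\label{p:per}
There is $C_0$ such that, for $D$ large and $L\ge C_0/\eps$, the functional $\mathcal E_L$ has a minimizer $u_L$ in $X_L$. It solves \eqref{eq}, and its second variation is nonnegative on test functions supported in an open vertical strip of width $L$. Moreover $\mathcal E_L(u_L)\le C\eps$ and $\sup_x\|w(x)\|_{H^1}\le C\sqrt\eps$.
\end{proposition}

\begin{proof}
\emph{Step (i): a competitor.} Choose a smooth $\chi:\R\to[0,1]$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, such that $s=(2\chi-1)\lambda$ satisfies $\int_\R\frac12(s')^2+\Psi(s,0)\le\ell+\eta/2$. With $\chi$ evaluated at $\eps x$, set
$$
u=U_{\chi\xi^++(1-\chi)\xi^-}+\chi w^++(1-\chi)w^-\qquad\text{for }|x|\le L/2,
$$
and extend $u$ by the glide symmetry. The segment $[\xi^-,\xi^+]$ stays at a fixed distance from $\partial\K$, so $u\in X_L$ by Proposition \ref{p:red}~(i). The integrand of $\mathcal E_L$ vanishes outside an interval of length $O(1/\eps)$. On that interval $\|u_{xx}\|_{L^2}=O(\eps^2)$ and
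$$
(u_x,u_x)=c_\star\eps^2\big((s')^2+o(1)\big),\qquad J(u(x,\cdot))-J_D=c_\star\eps^2\big(\Psi(s,0)+o(1)\big).
$$
Hence
\begin{equation}\label{up}
\inf_{X_L}\mathcal E_L\le c_\star\eps(\ell+\eta/2+o(1)).
\end{equation}

\emph{Step (ii): existence.} Along a minimizing sequence $\xi'$ is bounded in $L^2(0,L)$, by Proposition \ref{p:red}~(ii), and $\xi_{k+1}$ has a zero in $[0,L]$. So $\xi$ is bounded in $H^1$, and $u-q$ is bounded in $H^2$ over a period. Along a subsequence $\xi$ converges uniformly and each $u(x,\cdot)-q$ converges weakly in $H^1(\R)$. The constraints pass to the limit, and $\mathcal E_L$ is lower semicontinuous.

\emph{Step (iii): $w$ is small.} Fix $x_0$ and let $I=(x_0,x_0+1)$. By \eqref{up}, \eqref{low} and Proposition \ref{p:red}~(ii), the minimizer satisfies
$$
\sup_I|\xi-\xi(x_0)|^2+\int_I\|w\|_{H^2}^2\,dx\le C\eps .
$$
Thus $u_L-U_{\xi(x_0)}$ and all its second derivatives are $O(\sqrt\eps)$ in $L^2(I\times\R)$. The trace theorem gives $\|w(x_0)\|_{H^1}\le C\sqrt\eps$.

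\emph{Step (iv): $\xi$ avoids $\partial\K$.} If $C_0$ is large, \eqref{low} and \eqref{up} yield a point $x_0$ with $\V(\xi(x_0))\le\eta$. By Step (iii), Proposition \ref{p:red}~(ii) and \eqref{low},
$$
\mathcal E_L(u_L)\ge(1-o(1))\,c_\star\eps\int_{x_0}^{x_0+L}\sqrt{2(\V(\xi)-\eta)_+}\,|\xi'|\,dx .
$$
In view of \eqref{up}, Lemma \ref{l:path} applies, and $\xi(x)$ lies in the interior of $\K$ for all $x$.

Now let $\varphi$ be a test function supported in an open strip of width $L$, extended by the glide symmetry. By Steps (iii) and (iv), $u_L+h\varphi\in X_L$ for small $|h|$. The equation and the sign of the second variation follow.
\end{proof}

We now fix $D$ large. The bound on the energy does not prevent all the layers from drifting together as $L\to\infty$. This is ruled out by the next lemma, proved in Section \ref{s:tech}.

\begin{lemma}\label{l:drift}
There are $C,\gamma>0$ such that $|u_L(x,y)-\sign y|\le Ce^{-\gamma|y|}$ for all large $L$.
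\end{lemma}

\subsection{Proof of Theorem \ref{t:stable}}

\emph{Proof of (ii).} Since $s(\xi(x+L))=-s(\xi(x))$, after a translation in $x$ we have $s(\xi(0))=0$. By \eqref{low} and Lemma \ref{l:path}, $J(u_L(0,\cdot))\ge J_D+c_\star\eps^2\eta$.

Along a sequence $L\to\infty$ the functions $u_L$ converge in $C^\infty_{loc}$ to a bounded solution $u$. It is stable by Proposition \ref{p:per}, and it has the required limits by Lemma \ref{l:drift}. That lemma and interior estimates also give $J(u_L(x,\cdot))\to J(u(x,\cdot))$ for every $x$. Using Fatou's lemma we find
$$
J(u(0,\cdot))>J_D,\qquad\int_\R\big(J(u(x,\cdot))-J_D\big)dx<\infty .
$$
So $u$ is not a function of $y$ alone. A one-dimensional function with uniform limits $\pm1$ as $y\to\pm\infty$ depends only on $y$. Hence $u$ is not one-dimensional.

\medskip

\emph{Proof of (i).} We use the convolution form of the equation, in the spirit of \cite{HRSV}. Let $G=3(1-u^2)\ge0$. Stability means that $\int\varphi\mathcal P\varphi\ge\int G\varphi^2$. Taking $\varphi=K*(G\zeta)$ and using the Cauchy-Schwarz inequality, we get
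\begin{equation}\label{dual}
\int G\zeta\,K*(G\zeta)\le\int G\zeta^2\qquad\text{for all }\zeta\in L^2(\R^2).
\end{equation}
For a unit vector $e$ let $\psi=G\,\partial_eu$, so that $\partial_eu=K*\psi$. Choose $\zeta=\chi|\partial_eu|$, with $\chi\ge0$ a cut-off function. Denoting by subscripts the values at two points $\mathbf x_1,\mathbf x_2\in\R^2$, we can write \eqref{dual} as
$$
\iint K(\mathbf x_1-\mathbf x_2)\big(|\psi_1\psi_2|-\psi_1\psi_2\big)\chi_1\chi_2\le\frac12\iint K(\mathbf x_1-\mathbf x_2)\,\psi_1\psi_2(\chi_1-\chi_2)^2 .
$$
The right-hand side is at most $C\|\nabla\chi\|_{L^2}^2$. In the plane we can let $\chi\to1$ with $\|\nabla\chi\|_{L^2}\to0$. Since $K>0$, the function $\psi$ does not change sign, and neither does $\partial_eu$. Rotating $e$ into $-e$, we find a direction in which $\partial_eu\equiv0$.\qed

\begin{remark}\label{r:two}
The same argument proves the conjecture of \cite{BH} for $N=2$. The limits of $u$ as $y\to\pm\infty$ are bounded solutions on $\R$. They take values in $[-1,1]$ by Section 3 of \cite{BH}, and so $|u|\le1$. Inequality \eqref{dual} follows from Schur's test, because $K*(G\,\partial_yu)=\partial_yu>0$.
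\end{remark}

\section{Proof of some technical results}\label{s:tech}

\subsection{Proof of Proposition \ref{p:red}}

We have $(Z_i,Z_j)=c_\star\delta_{ij}+o(1)$. So the Jacobian of the map $\xi\mapsto\big((v-U_\xi,Z_j)\big)_j$ is
$$
-c_\star\mathrm{Id}+O(\|v-U_\xi\|_{H^1})+o(1).
$$
For a fixed small $r_1$ and $r_0\ll r_1$, this map has exactly one zero $\xi(v)$ in the ball $|\xi-\bar\xi|\le r_1$, and the bounds in (i) hold. Since $q$ has a single, simple zero, two admissible choices of $\bar\xi$ differ by $O(r_0)+o(1)$. They thus give the same $\xi(v)$. Uniqueness gives the symmetry and the last claim in (i). The implicit function theorem gives the regularity. Together with Bessel's inequality $\sum_j(\varphi,Z_j)^2\le(c_\star+o(1))(\varphi,\varphi)$, it also gives (ii).

To prove (iii), let $\xi_j$ be the centre closest to $y$, and put $t=y-\xi_j$ and $e_j(y)=\sum_{i\ne j}e^{-a|y-\xi_i|}$. Then $U_\xi=(-1)^{j+1}(q(t)+\tau_j)$, where
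$$
\tau_j=\sum_{i\ne j}(-1)^{i+j}\big(q(y-\xi_i)-\sign(y-\xi_i)\big)=O(e_j).
$$
Each summand of $U_\xi$ solves the equation, so Taylor's formula gives
$$
(-1)^{j+1}F(U_\xi)=-3(1-q(t)^2)\tau_j+O(e_j^2)=O(e^{-a|t|}e_j).
$$
Hence $\|F(U_\xi)\|_\infty\le C\eps^2$ and $\|F(U_\xi)\|_{L^2}\le C\sqrt D\,\eps^2=o(\eps)$. For fixed $t$, \eqref{tail} yields
$$
\tau_j=\re\Big[\kappa e^{-\mu D}\big(e^{-\mu f_j}e^{\mu t}-e^{-\mu f_{j-1}}e^{-\mu t}\big)\Big]+o(\eps^2),
$$
where the terms with $f_0$ or $f_n$ are absent. By dominated convergence and \eqref{D},
$$
\partial_{\xi_j}J(U_\xi)=\int F(U_\xi)Z_j=c_\star\eps^2\big(V'(f_{j-1})-V'(f_j)+o(1)\big)=c_\star\eps^2\big(\partial_{\xi_j}\V+o(1)\big).
$$
The set $\K$ is convex and bounded modulo translations, so integration gives (iii).

For (iv), choose functions $\chi_j$ with $\sum\chi_j^2=1$, with $\chi_j=1$ for $|y-\xi_j|\le D/3$, and with first and second derivatives $O(1/D)$. On the support of $\chi_j$ we have $W''(U_\xi)=W''(q(y-\xi_j))+o(1)$. Moreover $(\chi_jw,Z_j)=o(\|w\|_{H^2})$. Applying \eqref{gap} to each $\chi_jw$ and summing, we find $J''(U_\xi)[w,w]\ge c\|w\|_{H^2}^2$. Finally
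$$
J(U_\xi+w)=J(U_\xi)+\int F(U_\xi)w+\frac12J''(U_\xi)[w,w]+\int\Big(U_\xi w^3+\frac{w^4}4\Big).
$$
The last term is $O(r_0)\|w\|_{L^2}^2$, and (iv) follows from (iii) and Young's inequality.\qed

\subsection{Proof of Lemma \ref{l:drift}}

Write $u=u_L$ and $Y(x)=\xi_{k+1}(x)$. By Proposition \ref{p:per}, $|Y(x)-Y(x')|\le1+|x-x'|$, and $v=u-1$ satisfies $|v|\le C\sqrt\eps$ in $\{y>Y(x)+nD\}$. Let $d$ be the distance from the complement of this set. Choose $\gamma>0$ so that $e^{2\gamma|\cdot|}K\in L^1$. Since $v=-K*(3v^2+v^3)$, the quantity $M_R=\sup e^{2\gamma\min(d,R)}|v|$ satisfies
$$
M_R\le C\sqrt\eps\,M_R+C,
$$
with $C$ independent of $D$, $L$ and $R$. We let $R\to\infty$ and argue in the same way below the layers. With constants now depending on $D$, but not on $L$, we obtain
\begin{equation}\label{dec}
|u-\sign(y-Y(x))|\le Ce^{-\gamma|y-Y(x)|}.
\end{equation}
By interior estimates the derivatives of $u$ decay at the same rate. It remains to bound $Y$.

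The symmetric tensor
$$
\Theta_{ij}=u_i\Delta u_j+u_j\Delta u_i-\beta u_iu_j+\delta_{ij}\Big(W(u)+\frac\beta2|\nabla u|^2-\nabla u\cdot\nabla\Delta u-\frac12(\Delta u)^2\Big)
$$
satisfies $\sum_j\partial_j\Theta_{ij}=u_iF(u)=0$. Therefore $\mathcal H=\int\Theta_{11}\,dy$ is constant in $x$, and $\int y\,\Theta_{11}\,dy$ is affine in $x$. The latter changes sign under $x\mapsto x+L$, so it vanishes. By \eqref{dec},
$$
|\mathcal H\,Y(x)|=\Big|\int(y-Y(x))\,\Theta_{11}\,dy\Big|\le C .
$$
Averaging over a period and integrating by parts, we find for large $L$
$$
\mathcal H=\frac1L\int_0^L\Big[J(u(x,\cdot))-\frac32\|u_{xx}\|_{L^2}^2-\frac12(u_x,u_x)\Big]dx\ge J_D-\frac{3\mathcal E_L(u)}L\ge\frac{J_D}2 .
$$
Hence $Y$ is bounded independently of $L$.\qed

\section{Appendix}

Here we prove Proposition \ref{p:kink}. We minimize the part of $J$ over $(0,\infty)$ among the functions $v\in1+H^2(0,\infty)$ with $v(0)=0$. Discarding the portion before the last zero lowers the energy, and for $v\ge0$ one has $W(v)\ge\frac14(v-1)^2$. So a minimizer $q$ exists and is positive. It satisfies $q''(0)=0$. Its odd extension solves the equation, and
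\begin{equation}\label{ham}
q'q'''=\tfrac12(q'')^2+\tfrac\beta2(q')^2-W(q).
\end{equation}
The stable eigenvalues at $1$ are $-\mu$ and $-\bar\mu$, so \eqref{tail} follows from the stable manifold theorem. In one dimension $K(t)=\re(c_0e^{-\mu|t|})$ for some complex $c_0$. From $q'=K*(3(1-q^2)q')$ we get $q'=\re(c_0\kappa_1e^{-\mu t})+O(e^{-2at})$, and hence $\kappa_1\ne0$. By \eqref{tail} there is a first point $t_1>0$ with $q(t_1)=1$.

\medskip

\emph{Step (i): $q>\frac35$ on $[t_1,\infty)$.} Let $A=\frac12\int_0^\infty(q'')^2$ and $P=\int_0^\infty W(q)$. The function $v=\tanh(t/(6P))$ also has potential energy $P$. Since $v'$ is proportional to $\sqrt{W(v)}$, the Cauchy-Schwarz inequality gives $\int_0^\infty(v')^2\le\int_0^\infty(q')^2$. By minimality $A\le\frac12\int_0^\infty(v'')^2=\frac4{15}(6P)^{-3}$, that is
\begin{equation}\label{AP}
AP^3\le1/810 .
\end{equation}

Suppose that $m=\min_{[t_1,\infty)}q=q(t_3)\le\frac35$, and let $M=\max_{[0,t_3]}q=q(t_2)\ge1$. Denote by $A_i,P_i$, $i=1,2,3$, the contributions of $(0,t_2)$, $(t_2,t_3)$ and $(t_3,\infty)$. If $q$ is monotone between $t$ and a critical point $\bar t$ in the closure of the same interval, then
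$$
|q'(t)|^3\le\Big(\frac32\int_{\bar t}^t|q'|^{1/2}|q''|\Big)^2\le\frac92A_i\,|q(t)-q(\bar t)| .
$$
In the first interval we move uphill to a critical point, and get $|q'|^3\le\frac92A_1(M-q)$. In the other two, at points where $q<1$, we move downhill and get $|q'|^3\le\frac92A_i(q-m)$. By the area formula $A_iP_i^3\ge\frac29I_i^3$, where
$$
I_1=\int_0^M\frac{W(u)\,du}{(M-u)^{1/3}},\qquad I_2=I_3=\int_m^1\frac{W(u)\,du}{(u-m)^{1/3}} .
$$
We have $I_1\ge M^{-1/3}\int_0^MW\ge\frac1{15}$, using $\int_0^1W=\frac2{15}$ if $M\le8$ and $\int_0^MW\ge M-2$ otherwise. The integral $I_2$ decreases with $m$, and $W\ge\frac{16}{25}(1-u)^2$ on $[\frac35,1]$. So $I_2\ge\frac{16}{25}\cdot\frac{27}{40}(\frac25)^{8/3}>\frac1{27}$. H\"older's inequality now gives
$$
AP^3\ge\frac29\big(15^{-3/4}+2\cdot27^{-3/4}\big)^4>\frac29(0.29)^4>\frac1{810},
$$
which contradicts \eqref{AP}.

\medskip

\emph{Step (ii): $q''\le0<q'$ on $[0,t_1]$.} The function $\frac12(q'')^2+W(q)$ has second derivative $(q''')^2+\beta(q'')^2+W''(q)(q')^2$. By Step (i) it is convex on $[t_1,\infty)$. It also tends to zero without vanishing identically, so $q''q'''<0$ at $t_1$. Since $q'(t_1)\ge0$, \eqref{ham} gives $q'>0$, $q'''>0$ and $q''<0$ at $t_1$. On $[0,t_1]$ we have $(q'')''-\beta q''=q-q^3\ge0$, and the claim follows from the maximum principle. In particular $q'''(0)\le0$.

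\medskip

\emph{Step (iii): the function $h=q'''-\beta q'$ is negative at the point $t_*\in(0,t_1)$ where $q=1/\sqrt3$.} We have
$$
h'=q-q^3,\qquad q'h=\tfrac12(q'')^2-\tfrac\beta2(q')^2-W(q).
$$
Let $s_0=q'(0)$ and $s_1=q'(t_*)$, and suppose that $h(t_*)\ge0$. Then $h\ge0$ on $[t_*,t_1]$, and so $-q''\ge\sqrt{2W(q)}$ there. It follows that
$$
s_1^2\ge\sqrt2\int_{1/\sqrt3}^1(1-u^2)\,du>\frac{16}{81}.
$$
On the other hand $h(0)=-\frac{\beta s_0}2-\frac1{4s_0}$, so by concavity
$$
\frac1{4s_0}\le\int_0^{t_*}(q-q^3)\,dt\le\frac5{36s_1}.
$$
Hence $s_1\le\frac59s_0$ and $s_0>\frac45$. Let $\bar t\le t_*$ be the first point where $q'=\frac59s_0$. On $[0,\bar t]$ we have $q'''\ge h(0)+\beta q'\ge-\frac1{4s_0}$, which gives $\frac49s_0\le\bar t^{\,2}/(8s_0)$. Therefore
$$
q(\bar t)\ge\frac59s_0\bar t\ge\frac{5\sqrt{32}}{27}s_0^2>\frac{16}{25}>\frac1{\sqrt3},
$$
a contradiction.

\medskip

\emph{Step (iv): conclusion.} Given $\varphi\in H^2(\R)$, we can subtract a multiple of $q'$ so that $\varphi(0)=0$. This does not change the quadratic form of $L_\star$. Minimality on each half-line then gives $L_\star\ge0$.

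Suppose that the kernel is larger than $\R q'$. Then it contains a function $\varphi\ne0$, even or odd, with $\varphi(0)=0$. Put $\psi=\varphi''-\beta\varphi$. If $\varphi$ is even we normalize $\psi(0)=1$, and then $\varphi'(0)=\psi'(0)=0$. If $\varphi$ is odd then $\psi(0)=0$, and we use the first integral
$$
q'\varphi'''-q''\varphi''+h\varphi'+W'(q)\varphi=0 .
$$
At the origin it reads $s_0\psi'(0)=-q'''(0)\varphi'(0)$. So we may normalize $\varphi'(0)=1$, and then $\psi'(0)\ge0$.

In both cases the system $\varphi''=\beta\varphi+\psi$, $\psi''=(1-3q^2)\varphi$ has nonnegative, nontrivial initial data and nonnegative coefficients on $[0,t_*]$. Thus $\varphi>0$, $\varphi'>0$ and $\psi\ge0$ at $t_*$. Choose $c>0$ so that $\zeta=\varphi-cq'$ vanishes at $t_*$. By Steps (ii) and (iii), at this point
$$
\zeta'=\varphi'-cq''>0,\qquad\zeta''=\psi-ch>0 .
$$
Since $W''(q)\ge0$ on $[t_*,\infty)$, we reach the contradiction
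$$
0=\int_{t_*}^\infty\zeta L_\star\zeta=\zeta'(t_*)\zeta''(t_*)+\int_{t_*}^\infty(\zeta'')^2+\beta(\zeta')^2+W''(q)\zeta^2>0 .
$$
This proves Proposition \ref{p:kink}.\qed

\end{document}
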